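\documentclass[]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{The Kontsevich Space $\overline{\mathcal M}_{0,0}(\mathbb P^{r}, d)$ Has No Flip over the Chow Variety in Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mrd}{\overline{\mathcal M}_{0,0}(\mathbb P^{r}, d)}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Sym}{\operatorname{Sym}}
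\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\tr}{\mathsf T}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Chen, the Hilbert scheme of twisted cubics is the flip of the Kontsevich space over the Chow variety. We prove that this flip does not exist for $\Mrd$ when $r\geq 2$ and $d$ is large. The divisors that would define it have no rational Zariski decomposition on any birational model, and their section rings are not finitely generated. The obstruction comes from configurations of points. We show that the symbolic Rees algebra of the big diagonal in $(\A^n)^d$ is not finitely generated for large $n$ and $d$, in contrast with Haiman's theorem for $n=2$.
\end{abstract}

\tableofcontents

\section{Introduction}
One reason to run the minimal model program on a moduli space is that its steps tend to be other moduli spaces. For curves in projective space the basic example is due to Chen \cite{C}. The morphism from $\overline{\mathcal M}_{0,0}(\PP^3,3)$ to the normalized Chow variety is a small contraction, and its flip is the twisted cubic component of the Hilbert scheme. So maps and subschemes lie on the two sides of a wall, and cycles lie on the wall. Chen and Coskun \cite{CC} set up the program for all $\Mrd$, and identified the flip for $d=3$ and any $r\geq 2$ with a moduli space of sheaves. Massarenti \cite{M} recently proved that $\overline{\mathcal M}_{0,0}(\PP^r,4)$ is of Fano type, so the flip also exists for $d=4$. \\

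In higher degree the Hilbert scheme has many boundary components, and one would like the flip to serve as a smaller substitute for it. The purpose of this article is to show that in large degree there is no such space. We first fix some notation. \\

Let $r\geq 2$ and $d\geq 3$, and write $\M=\Mrd$. Let $H$ be the divisor of maps meeting a fixed linear space of codimension two. Let $T$ be the divisor of maps for which the preimage of a fixed hyperplane $\Pi$ does not consist of $d$ distinct points. Both classes are base point free. The class $H$ defines a small contraction $f:\M\rightarrow \mathcal C$, where $\mathcal C$ is the normalization of the Chow variety of rational curves \cite[Thm 1.4]{CC}. If $\pi$ is the universal curve and $\mu$ the universal map, then Grothendieck--Riemann--Roch gives
\begin{equation}\label{GRR}
c_1\big(\pi_*\mu^*\OO(k)\big)=\frac k2\big((k+1)H-T\big).
\end{equation}
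For $k=1$ and $r=d$ this is the divisor of degenerate maps, an extremal ray of the effective cone \cite{CHS1}. For $r\geq 4$ and $k\gg 0$ it is the class induced by the Pl\"ucker embedding of the Hilbert scheme. For $d=3$ we have $T=\frac23(H+\Delta)$, and the classes $aH-T$ with $a\gg0$ lie in the chamber whose model is the Hilbert scheme in \cite{C}. Accordingly, by the \emph{flip} of $f$ we mean
$$\mbox{Proj}_{\mathcal C}\Big(\bigoplus_{m\geq 0}f_*\OO(-mT)\Big),$$
and we say that it exists if this algebra is finitely generated. \\

A \emph{rational Zariski decomposition} of a big $\QQ$-divisor $L$ on $\M$ consists of a birational morphism $\pi:\M'\rightarrow \M$ from a smooth projective variety and an effective $\QQ$-divisor $\Theta$ on $\M'$ with two properties. The divisor $\pi^*L-\Theta$ is nef, and every effective $\QQ$-divisor that is $\QQ$-linearly equivalent to $\pi^*L$ is $\geq\Theta$. Our main result is the following.

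\begin{theorem}
\label{main}
There is an integer $D$ such that the following hold for all $r\geq 2$ and $d\geq D(D+1)$, and for every rational number $a$ that is sufficiently large in terms of $r$ and $d$. \\
(i). The divisor $aH-T$ on $\Mrd$ has no rational Zariski decomposition; \\
(ii). Its section ring is not finitely generated, and it does not become a nef $\QQ$-Cartier divisor on any normal projective variety isomorphic to $\Mrd$ in codimension one; \\
(iii). The flip of $f:\Mrd\rightarrow\mathcal C$ does not exist.
\end{theorem}

The theorem applies in particular to plane curves, to curves in $\PP^3$ and to rational normal curves. It is of a different nature from the known pathologies of $\overline{\mathcal M}_{0,n}$, which is not a Mori dream space for $n\geq 7$ (see \cite{CT} and \cite{B}). That space governs the nef cone of $\M$ through the moduli of contracted components \cite{CHS2}. Our divisors are trivial on these moduli, and they lie outside the nef cone. \\

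The obstruction is instead a statement about points. Let
$$J^{(m)}_{n,d}\subset \CC[(\A^n)^d]$$
be the ideal of polynomials vanishing to order at least $m$ along every diagonal $p_i=p_j$. For a smooth variety $X$, let $\mathcal J^{(m)}$ be the corresponding ideal sheaf on $X^d$. Haiman \cite[Cor 3.8.3]{H} proved that $J^{(m)}_{2,d}$ is the $m$-th power of the ideal generated by the alternating polynomials. Its blow up is the isospectral Hilbert scheme of the plane. Ercan \cite{E} has recently disproved Haiman's conjectures on the isospectral Hilbert scheme in every dimension $n\geq3$. This leaves open whether the symbolic powers define some better model, with no extra exceptional divisors. In large dimension they do not.

\begin{theorem}
\label{points}
Let $D$ be as above, let $X$ be a smooth quasi-projective variety of dimension $n\geq D$, and let $d\geq D$. \\
(i). The algebra $\bigoplus_{m\geq0}\mathcal J^{(m)}$ on $X^d$ is not finitely generated; \\
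(ii). There is no projective birational morphism from a normal variety to $\Sym^dX$ whose only exceptional divisor is the divisor of subschemes with one double point.
\end{theorem}

Here is the idea of the proofs. We take a smooth variety $Y\subset\PP^N$ whose blow up has an irrational nef threshold $\sigma$. A finite projection $Y\rightarrow\PP^s$ gives a complete family of finite schemes. Residues put weights on their points, and the low order moments of these weights are constant in the family. We show that, locally, the moments determine the family, even after one more point is added. As a result the blow up of $\PP^N$ along $Y$ appears, up to small changes, as a complete fiber of a morphism from a space of weighted configurations. Ample classes on this fiber give polynomials vanishing along the diagonals, and curves in it give bounds for all such polynomials. The two estimates meet at $\sigma$, while a Zariski decomposition would force them to meet at a rational number. Finally we transfer the problem to stable maps. The vanishing of $H^1(\OO)$ on a curve of genus zero supplies as many auxiliary coordinates on a hyperplane section as we need, so the transfer works even in $\PP^2$. \\

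Several ingredients are borrowed. Abelian surfaces were used to obstruct rational Zariski decompositions by Cutkosky \cite{Cu}, and to produce blow ups with irrational nef threshold by Cutkosky, Ein and Lazarsfeld \cite{CEL}. Moments are a form of apolarity \cite{IK}. Our tangent space computation is modeled on the theory of non-extendable varieties \cite{Lv}, \cite{W}, and is close in spirit to the trivial negative tangents of \cite{J}. Hyperplane sections of stable maps, and families of tails attached to a contracted component, were used in \cite{CHS2}. \\

Section 2 constructs $Y$, and Section 3 studies the schemes with the given moments. Section 4 produces the polynomials. Theorem \ref{points} is proved in Section 5 and Theorem \ref{main} in Section 6. The last section contains consequences and questions. We work over $\CC$, and varieties are irreducible and separated. If $u$ is a divisorial valuation and $P$ is a $\QQ$-Cartier divisor, $u(P)$ denotes the value of $u$ on a local equation of $P$. We will use the negativity lemma \cite[Lemma 3.39]{KM} in the following form: if $\pi$ is projective and birational, $-P$ is $\pi$-nef and $\pi_*P$ is $\QQ$-Cartier, then $P\geq\pi^*\pi_*P$.

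\section{A Blow Up with Irrational Nef Threshold}
Let $E\subset\PP^2$ be the Fermat cubic, and let $S=E\times E\subset\PP^8$ be its Segre square. We write $h$ for the hyperplane class of any projective embedding under discussion. If $F_1,F_2$ are the two fibers and $F_3$ is the diagonal, then $h=3(F_1+F_2)$ on $S$. Fix a smooth curve $C\in|4(F_1+F_3)|$. We have $h^2=18$, $h\ldotp C=36$ and $C^2=32$. So the larger root of $(xh-C)^2=0$ is
$$\sigma=2+\frac23\sqrt5,\qquad 3<\sigma<4.$$
The nef cone of an abelian surface is given by $\alpha^2\geq0$ and $\alpha\ldotp h\geq0$. Hence $\sigma h-C$ is nef of square zero. Approximating its ray by ample classes, we find
\begin{equation}\label{test}
\mbox{very ample classes $Z$ on $S$ with }\ \frac{C\ldotp Z}{h\ldotp Z}\ \mbox{ arbitrarily close to }\sigma.
\end{equation}

Fix $k\geq3$ such that $\I_{C/\PP^8}(k)$ and $\omega_C^{-1}(k)$ are globally generated and the forms of degree $k$ cut out a complete linear system on $C$. For $s\geq3$, put $Y_1=C\subset\PP_1=\PP^8$, and put $Y_a=E\subset\PP_a=\PP^2$ for $2\leq a\leq s$. Consider the Segre embedding
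$$Y=\prod_{a=1}^sY_a\ \subset\ A=S\times E^{s-1}\ \subset\ \Sigma=\prod_{a=1}^s\PP_a\ \subset\ \PP^N.$$
Let $V=\bigotimes V_a$ be the space of linear forms on $\PP^N$. The bundle $\omega_Y$ is the pull back of $\omega_C$, and it is generated by $W=H^0(\omega_Y)=H^0(\omega_C)$. The variety $\Sigma$ is projectively normal and cut out by quadrics. It follows that $\I_Y(k)$, $\omega_Y^{-1}(k)$ and $\I_A(3)$ are globally generated, and that the forms of degree $k$ cut out a complete linear system on $Y$.

\begin{lemma}
\label{ample}
Let $E_Y$ be the exceptional divisor of $\mbox{\rm Bl}_Y\PP^N$. Then $xh-E_Y$ is ample for $x>\sigma$.
\end{lemma}

\begin{proof}
Since $Y$ is a divisor in $A$, the strict transform of $A$ is isomorphic to $A$. The base locus of $3h-E_Y$ lies in it, so $\sigma h-E_Y$ is nonnegative on every curve not contained in it. On $A$ this class is the exterior sum of $\sigma h-C$ and an ample class on $E^{s-1}$. So $\sigma h-E_Y$ is nef. Since $xh-E_Y$ is ample for $x\gg0$, the lemma follows.
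\end{proof}

Put $K=s+1$ and $\G=\N_Y^\vee\otimes\omega_Y$, where $\N_Y$ is the normal bundle of $Y$ in $\PP^N$.

\begin{lemma}
\label{vanishing}
The following hold for $s\gg0$. \\
(i). $H^0(\OO_{\PP^N}(K))\rightarrow H^0(\OO_Y(K))$ is surjective, and $H^i(\OO_Y(K-i))=0$ for $1\leq i\leq s$; \\
(ii). $H^i(\G(j))=0$ if $i,j\geq2$, or if $i=1$ and $j\geq s$. The natural map $H^s(\G(1))\rightarrow V\otimes H^s(\omega_Y)=V$ is an isomorphism; \\
(iii). $W\otimes H^0(\I_Y(K))\rightarrow H^0(\G(K))$ is surjective.
\end{lemma}

\begin{proof}
We use the following consequence of Serre vanishing and the K\"unneth formula. Given finitely many coherent sheaves on $\PP^8$ and $\PP^2$, and finitely many surjections between them, there is a number $j_0$ \emph{independent of $s$} with the following property. After a twist by $\OO(j)$ with $j\geq j_0$, the exterior products of these sheaves on $\Sigma$ have no higher cohomology, and the exterior products of these surjections are surjective on global sections. We take $s\geq j_0$ for the sheaves that occur below. \\

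Part (i) follows from this, since $\OO_E(j)$ has no $H^1$ for $j\geq1$. \\

For (ii), use the sequence
$$0\rightarrow\G(j)\rightarrow V\otimes\omega_Y(j-1)\rightarrow\mathcal P^1(\OO_Y(1))\otimes\omega_Y(j-1)\rightarrow0,$$
where $\mathcal P^1$ denotes principal parts. Since $\Omega_Y=\omega_Y\oplus\OO_Y^{s-1}$, the last term has a filtration with quotients $\omega_Y(j)$ and $\omega_Y^2(j)$. It therefore has no higher cohomology for $j\geq1$. The middle term has none for $j\geq2$. This proves everything except the vanishing of $H^1$.

The Euler sequences $0\rightarrow\Omega_{\PP_a}\rightarrow V_a\otimes\OO(-1)\rightarrow\OO\rightarrow0$ induce a filtration $\mathcal F^0\supset\mathcal F^1\supset\cdots$ of $V\otimes\OO_\Sigma(-1)$ with
$$\mathcal F^l/\mathcal F^{l+1}=\bigoplus_{|I|=l}\ \bigotimes_{a\in I}\Omega_{\PP_a}.$$
Here $\mathcal F^1=\Omega_{\PP^N}|_\Sigma$ and $\mathcal F^2=\N_\Sigma^\vee$. We also have
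\begin{equation}\label{conormal}
0\rightarrow\N_\Sigma^\vee|_Y\rightarrow\N_Y^\vee\rightarrow\bigoplus_a\N^\vee_{Y_a/\PP_a}\rightarrow0.
\end{equation}
So $\N_Y^\vee$ is filtered by exterior products of sheaves from a fixed list. Hence $\N^\vee_Y\otimes\mathcal F(j)$ has no higher cohomology for $j\geq s$, when $\mathcal F$ is $\omega_Y$ or the kernel of $W\otimes\OO_Y\rightarrow\omega_Y$. The first case completes (ii). \\

For (iii), the second case shows that $W\otimes H^0(\N_Y^\vee(K))\rightarrow H^0(\G(K))$ is surjective. It remains to show that $H^0(\I_Y(K))$ surjects onto $H^0(\N_Y^\vee(K))$. By the opening remark and the projective normality of $\Sigma$, it surjects onto the sections of the last term of (\ref{conormal}) twisted by $K$. By the filtration, $H^0(\N^\vee_\Sigma(K))$ surjects onto $H^0(\N^\vee_\Sigma|_Y(K))$. So it suffices to show that $H^0(\I_\Sigma(K))$ surjects onto $H^0(\N_\Sigma^\vee(K))$.

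Write $V_a\otimes\Sym^{K-1}V_a=\Sym^KV_a\oplus V_a'$, where $V_a'=H^0(\Omega_{\PP_a}(K))$. Then
$$V\otimes H^0(\OO_\Sigma(K-1))=\bigoplus_IU_I,\qquad U_I=\bigotimes_{a\in I}V'_a\otimes\bigotimes_{a\notin I}\Sym^KV_a,$$
and $H^0(\N_\Sigma^\vee(K))=\bigoplus_{|I|\geq2}U_I$. Regard all these spaces, as well as $\Sym^KV$, as subspaces of $V^{\otimes K}=\bigotimes V_a^{\otimes K}$. Up to a scalar, the differential $\Sym^KV\rightarrow\bigoplus U_I$ symmetrizes the last $K-1$ slots of each $V_a^{\otimes K}$ separately. A transposition $(1\,j)$ followed by this symmetrization acts by $1$ on $\Sym^KV_a$ and by $-1/(K-1)$ on $V'_a$. Thus for $u\in U_I$, the symmetric tensor $u+\sum_{j\geq2}(1\,j)u$ is sent to
$$\Big(1+(K-1)\Big(\frac{-1}{K-1}\Big)^{|I|}\Big)u.$$
The scalar is nonzero when $|I|\geq2$. So every section of $\N_\Sigma^\vee(K)$ is the differential of a form of degree $K$, and this form vanishes on $\Sigma$ by Euler's identity.
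\end{proof}

From now on we fix $s$ as in Lemma \ref{vanishing}, with $K\geq2k$. We put
$$\delta=\deg Y,\qquad D=\delta+1,\qquad q=N-s.$$
This is the integer $D$ of the two theorems.

\section{Apolar Schemes}
We begin by choosing a projection of $Y$. Let $z_i$ and $z_i'$ be the coordinates on the last two factors $\PP^2$, and let $\zeta$ be a primitive cube root of unity. The matrix $\mbox{diag}(1,\zeta,\zeta^2)$, applied to both factors, acts freely on $Y$. It fixes the linear forms in
$$V_1\otimes\cdots\otimes V_{s-2}\otimes\langle z_0z_0',\ z_1z_2',\ z_2z_1'\rangle .$$
These forms have no common zero on $A$, because at most one coordinate vanishes at a point of $E$. Let $t_0,\ldots,t_s$ be general among them, and let $\Lambda$ be their zero locus. Then $\Lambda\cap Y$ is empty and $\Lambda\cap A$ is finite. We obtain a finite flat morphism $\rho:Y\rightarrow\PP^s$ of degree $\delta$. Define $b\geq 0$ by
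$$\det\rho_*\OO_Y=\OO(-b).$$

Complete the $t_i$ to coordinates $(t_0,\ldots,t_s,x_1,\ldots,x_q)$ on $\PP^N$. For $t\in\A^{s+1}\setminus0$, let $\Gamma_t\subset\A^q$ be the fiber over $t$ of the affine cone over $Y$. It is a local complete intersection of length $\delta$, isomorphic to $\rho^{-1}([t])$, and $\Gamma_{\lambda t}=\lambda\Gamma_t$. Because of the free action, its length at any one point is at most $\delta/3$. \\

By duality, $\rho_*\omega_Y=\mathcal Hom(\rho_*\OO_Y,\OO(-K))$. So each $\omega\in W$ defines a residue functional $v_\omega(t)$ on $\OO(\Gamma_t)$. If $\psi(x)$ is homogeneous of degree $j$, then $v_\omega(t)(\psi)$ is a form of degree $j-K$ in $t$. It is zero for $j<K$ and constant for $j=K$. Therefore
$$\mu_\omega(\psi)=v_\omega(t)(\psi),\qquad\deg\psi\leq K,$$
is independent of $t$, vanishes in degrees less than $K$, and is invariant under translations. \\

We identify polynomials of degree at most $K$ on $\A^q$ with forms of degree $K$ on $\PP^q$. Call a finite subscheme $\Gamma\subset\PP^q$ \emph{apolar} if it imposes independent conditions on forms of degree $K$ and every $\mu_\omega$ vanishes on $H^0(\I_\Gamma(K))$. These conditions define a locally closed subscheme $\Ap_l\subset\Hilb^l(\PP^q)$.

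\begin{proposition}
\label{apolar}
\ \\
(i). The map $(t,\tau)\mapsto\Gamma_t+\tau$ is an \'etale morphism $(\A^{s+1}\setminus0)\times\A^q\rightarrow\Ap_\delta$; \\
(ii). The subschemes of $\PP^q$ of length $D$ that contain some $\Gamma_t+\tau$ form an open subset of $\Ap_D$.
\end{proposition}

\begin{proof}
For (i) we may take $\tau=0$. The scheme $\Gamma=\Gamma_t$ is cut out on $Y$ by $s$ linear forms. For a vector bundle $\mathcal F$ on $Y$, the Koszul complex shows that the kernel and the cokernel of $H^0(\mathcal F)\rightarrow H^0(\mathcal F|_\Gamma)$ have dimensions at most
$$\sum_{i=1}^s\binom sih^{i-1}(\mathcal F(-i))\qquad\mbox{and}\qquad\sum_{i=1}^s\binom sih^i(\mathcal F(-i))$$
respectively. Taking $\mathcal F=\OO_Y(K)$ and using Lemma \ref{vanishing} (i), we see that $\Gamma$ imposes independent conditions. So $\Gamma$ is apolar.

A tangent vector to $\Ap_\delta$ at $\Gamma$ is an element $\xi\in\mbox{Hom}(\I_\Gamma,\OO_\Gamma)=H^0(\N_Y|_\Gamma)$ such that $v_\omega(t)(\xi(\psi))=0$ for all $\omega$ and all $\psi\in H^0(\I_\Gamma(K))$. The residue pairing between $H^0(\N_Y|_\Gamma)$ and $H^0(\G(K)|_\Gamma)$ is perfect. By Lemma \ref{vanishing} (iii), $\xi$ is orthogonal to the image of $H^0(\G(K))$. By Lemma \ref{vanishing} (ii), this image has codimension at most $h^s(\G(1))=N+1$. So the tangent space has dimension at most $N+1$.

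Up to signs, the differential of our morphism is the composite
$$V^\vee\rightarrow H^0(\N_Y(-1))\rightarrow H^0(\N_Y(-1)|_\Gamma).$$
The first map is dual to the isomorphism in Lemma \ref{vanishing} (ii). The second is injective, because $h^{i-1}(\N_Y(-1-i))=h^{s+1-i}(\G(i+1))=0$ for $1\leq i\leq s$. The source of our morphism is smooth of dimension $N+1$. It follows that the morphism induces isomorphisms of complete local rings. \\

For (ii), let $\Gamma'$ have length $D$ and contain $\Gamma=\Gamma_t+\tau$. It is apolar, since $\I_\Gamma(K)$ is globally generated. The set of such $\Gamma'$ is constructible. Let $R$ be the complete local ring of $\Ap_D$ at $\Gamma'$. It suffices to show that the universal family over $R$ contains a family of the form $\Gamma_t+\tau$.

Let $\mathcal A$ be the coordinate ring of the universal family, a free $R$-module of rank $D$. Choose a linear form on $\PP^q$ that vanishes at no point of $\Gamma'$. Dividing by its powers, we regard forms as elements of $\mathcal A$. Each $\mu_\omega$ descends to an $R$-linear map $v_\omega:\mathcal A\rightarrow R$. Choose $\omega_0\in W$ vanishing at no point of $\Gamma$, and set $\beta(a,a')=v_{\omega_0}(aa')$. At the closed point the radical of $\beta$ is the line $\I_\Gamma/\I_{\Gamma'}$. So there is an orthogonal decomposition $\mathcal A=\mathcal A_0\oplus Re$ with $\beta$ unimodular on $\mathcal A_0$. Put $\epsilon=\beta(e,e)$, and let $\mathfrak a$ be the ideal generated by $\epsilon$ and all the $v_\omega(e)$. It lies in the maximal ideal of $R$.

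Modulo $\epsilon$, the submodule $Re$ is the radical of $\beta$, so it is an ideal. Modulo $\mathfrak a$, the quotient $\mathcal A/Re$ therefore defines a point of $\Ap_\delta$. By (i) this point is $\Gamma_t+\tau$, where $t$ and $\tau$ now have entries in $R/\mathfrak a$. We must show that $\mathfrak a=0$.

Lift $t$ and $\tau$ to $R$. The substitution $(tx_0,\,x-\tau x_0)$ turns forms on $\PP^N$ into forms on $\PP^q_R$. From a suitable element of $H^0(\I_Y(k))$ we get a form $g$ of degree $k$ that vanishes on $\Gamma_t+\tau$ over $R$, and whose reduction does not vanish on $\Gamma'$. In $\mathcal A$ we have $g\in ue+\mathfrak a\mathcal A_0$ with $u$ a unit. Consequently,
\begin{equation}\label{square}
\mbox{if $\ell:\mathcal A\rightarrow\mathfrak a$ is $R$-linear and $\ell(g)=0$, then $\ell(e)\in\mathfrak a^2$.}
\end{equation}
Moreover $v_\omega(gg')=0$ for every form $g'$ of degree $k$, because $2k\leq K$ and $\Gamma_t+\tau$ is apolar over $R$.

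Apply (\ref{square}) to $\ell=\beta(g,\cdot)$. This gives $\epsilon\in\mathfrak a^2$.

Next fix $\omega\in W$. Take a general section $\eta$ of $\omega_Y^{-1}(k)$, and lift $\eta\omega_0$ and $\eta\omega$ to forms $g_0$ and $g_1$ of degree $k$. Thus $g_0\omega=g_1\omega_0$ on $Y$. We may assume that $g_0$ does not vanish at the support of $\I_\Gamma/\I_{\Gamma'}$. This is automatic if that point lies in $\Gamma$, and otherwise we can add to $g_0$ an element of $H^0(\I_Y(k))$. Put
$$\ell(a)=v_\omega(g_0a)-v_{\omega_0}(g_1a).$$
Modulo $\mathfrak a$, the maps $v_\omega$ are the residue functionals of $\Gamma_t+\tau$, up to a common unit of its coordinate ring. Hence $\ell$ has values in $\mathfrak a$. Also $\ell(g)=0$, so $\ell(e)\in\mathfrak a^2$. Modulo $\epsilon$, the element $g_0e$ is a unit multiple of $e$ and $v_{\omega_0}(g_1e)$ vanishes. So $v_\omega(e)\in\mathfrak a^2$.

Therefore $\mathfrak a=\mathfrak a^2$, and $\mathfrak a=0$ by Nakayama's lemma.
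\end{proof}

\section{Polynomials Vanishing along the Diagonals}
We write a configuration of $D$ points in $\A^q$ as a matrix $p$ with rows $p_1,\ldots,p_D$. Fix a basis of $W$. A system of \emph{weights} is a matrix $v$ with $D$ rows and one column for each basis element. We call $(p,v)$ \emph{special} if the $p_i$ are distinct and form a set $\Gamma_t\cup\{x\}$, and the columns of $v$ are the functionals $v_\omega(t)$, extended by zero at $x$. \\

For $i\neq j$, let $A_{ij}(z)$ be the $D\times D$ matrix that replaces the row $p_j$ by $p_i+z(p_j-p_i)$ and fixes the other rows. Its determinant is $z$. For a polynomial $\varphi(p,v)$ put
$$\nu_{ij}(\varphi)=\mbox{ord}_{z=0}\ \varphi\big(A_{ij}(z)p,\ A_{ij}(z)^{-\tr}v\big),$$
where $-\tr$ denotes the inverse transpose. If $\varphi$ depends only on $p$, this is its order along the diagonal $p_i=p_j$.

\begin{proposition}
\label{poly}
Let $(p^0,v^0)$ be special and let $\epsilon>0$. There are positive integers $m$ and $l<(b+\sigma+\epsilon)m$, and a polynomial $\varphi(p,v)$, such that
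$$\varphi(p^0,v^0)\neq0,\qquad\varphi(\lambda p,\lambda^{-K}v)=\lambda^l\varphi(p,v),\qquad\nu_{ij}(\varphi)\geq m\ \mbox{ for all }i\neq j.$$
\end{proposition}

We will obtain $\varphi$ from the following standard fact.

\begin{lemma}
\label{extend}
Let $M$ be a normal variety with a morphism to an affine variety, and let $F$ be a complete connected component of a fiber. If a line bundle on $M$ is ample on $F$, then for each $y\in F$ some positive power of it has a section on $M$ that does not vanish at $y$.
\end{lemma}

\begin{proof}
Choose a normal compactification $M\subset M_1$ that is proper over the base, and let $M_1\rightarrow M_2$ be the Stein factorization. Thus $M_2$ is affine. The set $F$ is open and closed in the fiber of $M_1$, so it is the entire fiber over a point of $M_2$. Over a small principal neighborhood $\{g\neq0\}$ of this point, $M$ equals $M_1$ and the line bundle is ample. Take a section of a power over this neighborhood that is nonzero at $y$, and multiply it by a high power of $g$.
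\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
Let $G$ be the group of maps $x\mapsto\lambda x+\tau$ of $\A^q$. It acts on $\PP^q$, and we let it multiply weights by $\lambda^{-K}$. Let $\Omega\subset(\PP^q)^D$ be the open set of tuples in which at most one point is at infinity and no $D-1$ points coincide.

The action of $G$ on $\Omega$ is free. It has Zariski local slices, obtained by setting one point equal to $0$ and a coordinate of another equal to $1$. The action is also proper. To see this, let $(\lambda(z),\tau(z))$ be an arc with no limit in $G$. After inverting it we may assume that $\lambda(z)$ is bounded. It then takes any arc with a limit in $\Omega$ to an arc in which $D-1$ points have the same limit.

Take the closure in $\Omega\times\Hilb^D(\PP^q)$ of the locus of distinct points together with their union, and let $\mathcal X$ be its quotient by $G$. This is a variety, proper over $\Omega/G$. It carries the following objects. \\
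\ $L$: the line bundle whose sections are the functions of weight one for $\lambda$. \\
\ $H_\infty$: the sum over $i$ of the divisors where $p_i$ is at infinity. \\
\ $\E$: the direct image of the structure sheaf of the universal subscheme. \\
\ $B$: the divisor of the determinant of the evaluation map $\E\rightarrow\OO^D$. \\

Let $F\subset\mathcal X$ be the locus where the subscheme contains some $\Gamma_t+\tau$. We first describe it. The bundle $((\A^{s+1}\setminus0)\times\PP^q)/\mathbb G_m$ over $\PP^s$ is the blow up of $\PP^N$ along $\Lambda$. Let $\widetilde{\PP}$ be its blow up along $Y$. Since $Y$ is smooth and flat over $\PP^s$, the fiber of $\widetilde\PP$ over $[t]$ parameterizes the quotients of length one of $\I_{\Gamma_t}$. These are the same as the subschemes of length $D$ containing $\Gamma_t$. Each of them has length at most $\delta/3+1<D-1$ at any point. By ordering their points we get a finite cover of $\widetilde\PP$ that maps onto $F$. In particular $F$ is complete.

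On this cover, $L$ becomes the pull back of $\OO_{\PP^s}(1)$, and $H_\infty$ becomes $h-L$. The bundle $\E$ becomes an extension of $\rho_*\OO_Y$ by $\OO(-E_Y)$, so $B$ becomes $E_Y+bL$. Hence the class $lL+aH_\infty-mB$ becomes
$$(ah-mE_Y)+(l-a-mb)L.$$
Choose positive integers with $a>\sigma m$ and $a+mb<l<(b+\sigma+\epsilon)m$. Since $\widetilde\PP\subset\mbox{Bl}_Y\PP^N\times\PP^s$, Lemma \ref{ample} shows that the displayed class is ample. So $lL+aH_\infty-mB$ is ample on $F$. \\

Next we realize a finite cover of $F$ inside a fiber. Let $\Psi(p,v)$ be the tuple of all the functions
$$\gamma(p)\cdot\sum_{j=1}^Dv_{j,\omega}\,(p_j-p_i)^\alpha .$$
Here $1\leq i\leq D$, the form $\omega$ runs over the basis of $W$, $\alpha$ is a multi-index with $|\alpha|\leq K$, and $\gamma$ is a monomial of degree $K-|\alpha|$ in the coordinates of the differences of the points. The map $\Psi$ is $G$-invariant. It takes the same value $\Psi_0$ at all special pairs. The entries of $\Psi_0$ are $\mu_\omega(x^\alpha)$ for $|\alpha|=K$, and zero otherwise.

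The pairs $(p,v)$ with distinct $p_i\in\A^q$ map to the product of $\mathcal X$ and the target of $\Psi$. Let $M$ be the normalization of the closure of the image, and let $M_0$ be its fiber over $\Psi_0$. The preimage $F'\subset M_0$ of $F$ is finite over $F$, so it is complete.

We claim that $F'$ is open in $M_0$. A point of $M_0$ is the limit of an arc $(p(z),v(z))$, and after applying $G$ we may assume that $p(z)$ has a limit in $\Omega$. Choose $i$ such that $p_i$ has a finite limit. Take for $\gamma$ the powers of a coordinate difference with a finite nonzero limit. Since $\Psi$ tends to $\Psi_0$, the functionals $\psi\mapsto\sum_jv_{j,\omega}\psi(p_j)$ on polynomials of degree at most $K$ tend to $\mu_\omega$. These functionals kill the forms that vanish on $p(z)$. So the limit subscheme is apolar, provided that it imposes independent conditions in degree $K$. The last condition is open and holds on $F$. The claim now follows from Proposition \ref{apolar} (ii). \\

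The image of $(p^0,v^0)$ lies in $F'$. After multiplying $l,a,m$ by a common factor, Lemma \ref{extend} gives a section of $lL+aH_\infty-mB$ on $M$ that is nonzero there. It pulls back to a function $\varphi(p,v)$ of weight $l$, regular where the $p_i$ are finite and distinct. The diagonals have codimension $q\geq2$, so $\varphi$ is a polynomial.

Finally take a general pair $(p,v)$ and consider the arc $(A_{ij}(z)p,A_{ij}(z)^{-\tr}v)$. The configuration has a limit in $\Omega$, with all points finite. The map $\Psi$ is regular along the arc, because $A_{ij}(z)^{-1}$ turns the values of a polynomial at the moving points into values and one divided difference. So the arc has a limit in $M$. This limit lies on $B$ and not on $H_\infty$. Therefore $\nu_{ij}(\varphi)\geq m$.
\end{proof}

\section{Nef Models for the Big Diagonal}
In this section we compare Proposition \ref{poly} with bounds coming from test curves. We keep the notation $\widetilde\PP$, $L$, $\E$ and $B$ from its proof. Let $Z'$ be a smooth curve mapping to $\widetilde\PP\setminus H_\infty$. Assume that the general member of the induced family of subschemes is reduced, and that its points are ordered. Then $\E\subset\OO_{Z'}^D$ and $\det\E=\OO(-B)$. Any $n$ local sections of $\E$ form the columns of a $D\times n$ matrix, that is, they give a map to $(\A^n)^D$.

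\begin{lemma}
\label{lci}
Every $\varphi\in J^{(m)}_{n,D}$ defines a polynomial map $\E^{\oplus n}\rightarrow\OO(-mB)$ on $Z'$.
\end{lemma}

\begin{proof}
Let $\mathcal U\subset\Hilb^\delta(\A^q)$ be the open set of local complete intersections. It is smooth, its general points are reduced schemes, and outside codimension two its members have at worst one double point. We recall the reason. Consider pairs $(\Gamma,g)$, where $g$ is a $q$-tuple of polynomials of a fixed large degree and $\Gamma$ is open and closed in the zero scheme of $g$. These pairs form an open subset of a vector bundle over $\mathcal U$, which surjects onto $\mathcal U$ and is \'etale over the space of tuples $g$. A count of conditions on jets shows that a general $g$ has only reduced zeros, and that a zero of length at least three, or two nonreduced zeros, occurs only in codimension at least two.

Blow up $\mathcal U\times\A^q$ along the universal subscheme. The blow up has equidimensional fibers over $\mathcal U$ and carries a family of subschemes of length $D$. Normalize it in the cover that orders the points. On this normal scheme, every component of $B$ lies over the exceptional divisor or over a divisor of $\mathcal U$. So at its general point the subscheme has exactly one double point, say $p_i=p_j$. There the $i$-th and $j$-th entries of any section of $\E$ agree modulo the equation of $B$. Hence the assertion holds in codimension one, and by normality it holds everywhere. The ordered family on $Z'$ is locally a pull back of this one.
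\end{proof}

The next statement is the common source of both theorems. Put $\kappa=D+K+b+5$.

\begin{proposition}
\label{key}
Let $n\geq D$, and let $(U,o)$ be a connected \'etale neighborhood of the origin in $(\A^n)^D$ on which the diagonals are irreducible. Let $\pi:U'\rightarrow U$ be projective and birational, with $U'$ normal. Let $P$ be an effective $\QQ$-Cartier $\QQ$-divisor on $U'$ such that $-P$ is $\pi$-nef and $\nu_{ij}(P)\geq1$ for all $i\neq j$. Then there are $m>0$, a polynomial $\varphi\in J^{(m)}_{n,D}$ of degree at most $\kappa m$, and a divisorial valuation $u$ centered at $o$, such that
$$u(\varphi)<m\,u(P).$$
\end{proposition}

\begin{proof}
Suppose not. We may assume that $U$ is affine. Write $p$ for the $D\times n$ matrix of coordinates and $p'$ for its first $D$ columns. For $Q\in GL_D(\CC)$ and $w\in\QQ_{\geq0}^D$, let $u_{Q,w}$ be the monomial valuation that gives weight $w_j$ to the entries in the $j$-th row of $Q^{-1}p$. Put $|w|=\sum w_j$. When all $w_j$ are positive, $u_{Q,w}$ defines a divisorial valuation centered at $o$, up to scaling, and we set
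$$\eta_Q(w)=u_{Q,w}(P).$$

\emph{Step 1: a polyhedral set.} A multiple of $P$ is the difference of the divisors of two ideals of $\OO(U)$. So $\eta_Q$ is determined by the Newton polyhedra of finitely many power series, expanded in the coordinates $Q^{-1}p$. It extends to a continuous function on $\mathbb R^D_{\geq0}$ that is piecewise linear, with finitely many rational pieces.

Only finitely many functions $\eta_Q$ occur. Indeed, the coefficients of the power series are regular functions of $Q$, and a Newton polyhedron has finitely many vertices. So the polyhedra are constant on a dense open subset of any irreducible subvariety of $GL_D$, and we conclude by Noetherian induction.

We claim that for all $Q$ and all $w\in\QQ_{\geq 0}^D$,
\begin{align}
m\,\eta_Q(w)&\leq u_{Q,w}(\varphi)\qquad\mbox{if }\varphi\in J^{(m)}_{n,D}\mbox{ and }\deg\varphi\leq\kappa m,\label{upper}\\
\eta_Q(w)&\geq\inf_{m>0}\ \frac1m\,u_{Q,w}\big(J^{(m)}_{n,D}\big).\label{lower}
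\end{align}
First let $w$ be positive. Then (\ref{upper}) is our assumption. For (\ref{lower}), choose an effective divisor $P'$ such that $-P'$ is $\pi$-ample. For rational $\epsilon>0$ and divisible $m$, the sheaf $\OO(-m(P+\epsilon P'))$ is globally generated. Its sections lie in $J^{(m)}_{n,D}\OO(U)$, because $\nu_{ij}(P)\geq1$. So $u_{Q,w}(J^{(m)}_{n,D})\leq m\,u_{Q,w}(P+\epsilon P')$, and we let $\epsilon$ tend to $0$. For general $w$, (\ref{upper}) follows by continuity. So does (\ref{lower}), since its right side is nondecreasing in each $w_j$.

Call $(Q,w)$ \emph{admissible} if there is a special pair $(p^0,v^0)$ such that \\
\ (a) the $j$-th row of $Q^{-1}p^0$ is zero whenever $w_j>1$, and \\
\ (b) the $j$-th row of $Q^\tr v^0$ is zero whenever $w_j<K$. \\
Let
$$\mathcal W=\{w\in\QQ_{\geq0}^D\ |\ \mbox{for some $Q$, the pair $(Q,w)$ is admissible and }\eta_Q(w)=|w|\}.$$
For fixed $Q$ and $(p^0,v^0)$, conditions (a) and (b) say that $w_j\leq1$ for certain $j$ and that $w_j\geq K$ for certain $j$. There are finitely many such systems of inequalities and finitely many functions $\eta_Q$. So $\mathcal W$ is the set of rational points of a finite union of rational polyhedra. In particular $\sup_{\mathcal W}|w|$ is rational if it is finite. We will show that it equals $b+\sigma$, which is a contradiction. \\

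\emph{Step 2: $|w|\leq b+\sigma$ on $\mathcal W$.} Let $Q$ and $(p^0,v^0)$ be as in the definition of $\mathcal W$. Take $\varphi$, $m$ and $l$ from Proposition \ref{poly}, with $\epsilon<1$. Let $a$ be the degree of $\varphi$ in $v$. Introduce matrices of variables $X$ and $X'$, of the same sizes as $p^0$ and $v^0$, and put
$$\Phi(p',X,X')=(\det p')^a\,\varphi\big(p'X,\ (p')^{-\tr}X'\big).$$
This is a polynomial. If we replace $p'$ by $A_{ij}(z)p'$, it becomes divisible by $z^{m+a}$. So its coefficients with respect to $X$ and $X'$ lie in $J^{(m+a)}_{n,D}$. A monomial of $\varphi$ of degree $a'\leq a$ in $v$ has degree $l+Ka'$ in the point variables. Hence these coefficients have degree at most $l+(D+K)a\leq\kappa(m+a)$. By (\ref{upper}), the value of $u_{Q,w}$ on each of them is at least $(m+a)|w|$.

Now substitute
$$p'=Q\,\mbox{diag}(z^{w_1},\ldots,z^{w_D}),\qquad X=z\,(p')^{-1}p^0,\qquad X'=z^{-K}(p')^\tr v^0.$$
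By (a) and (b), no negative powers of $z$ occur in $X$ or $X'$. So $\Phi$ acquires order at least $(m+a)|w|$ in $z$. On the other hand, it becomes
$$(\det Q)^a\,z^{a|w|+l}\,\varphi(p^0,v^0)\neq0.$$
Thus $|w|\leq l/m<b+\sigma+\epsilon$, and $\epsilon$ is arbitrary. \\

\emph{Step 3: $|w|$ comes arbitrarily close to $b+\sigma$ on $\mathcal W$.} For general $y\in E^{s-1}$, the surface $S\times\{y\}$ misses $\Lambda$. The projection from $A$ to $\PP^s$ is dominant, so a general point of this surface does not map to the branch locus of $\rho$. The strict transform of the surface is a copy of $S$ in $\widetilde\PP\setminus H_\infty$, on which $E_Y$ restricts to $C$ and $L$ restricts to $h$.

Take a general curve $Z\subset S$ in one of the classes (\ref{test}), and a smooth connected cover $Z'\rightarrow Z$ that orders the points. Let $\ell>0$ be the degree of $L$ on $Z'$. A general point of $Z'$, with a choice of $t$ over it, determines a special pair $(p^0,v^0)$. The fiber of $\E$ at this point is $\CC^D$. Let the columns of $Q$ be a basis of this fiber adapted to the Harder--Narasimhan filtration of $\E$. Define $w_j$ by requiring that the $j$-th column belong to the graded piece of slope $-w_j\ell$. Since $\E\subset\OO^D$, we have $w_j\geq0$. Moreover,
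$$|w|=\frac{\deg B}{\ell}=b+\frac{C\ldotp Z}{h\ldotp Z}.$$
It remains to check that $w\in\mathcal W$.

The coordinates $x_1,\ldots,x_q$ give maps $L^{-1}\rightarrow\E$. They land in the part of the filtration with slopes at least $-\ell$, which proves (a). The residues give maps $\E\rightarrow L^{-K}$. They kill the part with slopes greater than $-K\ell$, which proves (b).

Let $\varphi\in J^{(m)}_{n,D}$ be homogeneous of degree $a$. By Lemma \ref{lci} it gives a linear map $\Sym^a(\E^{\oplus n})\rightarrow\OO(-mB)$, whose target has degree $-m|w|\ell$. In characteristic zero, tensor products of semistable bundles on a curve are semistable \cite[Cor 6.4.14]{L}. So the Harder--Narasimhan filtration of the source is induced by that of $\E$. The monomials of weight less than $m|w|$ in our basis span the fiber of its part with slopes greater than $-m|w|\ell$, and this part maps to zero. This means that $u_{Q,w}(\varphi)\geq m|w|$.

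By (\ref{lower}) we get $\eta_Q(w)\geq|w|$. The opposite inequality is (\ref{upper}) applied to $\det p'\in J^{(1)}_{n,D}$. So $w\in\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
For (i), suppose that the algebra is finitely generated. Near a point where the first $D$ coordinates coincide and no others do, it is pulled back from $X^D$. Restricting to a slice, we obtain finite generation on an \'etale neighborhood $U$ of the origin in $(\A^n)^D$. Choose $m_0$ such that $\mathcal J^{(mm_0)}=(\mathcal J^{(m_0)})^m$ on $U$ for all $m$. Let $U'$ be the normalized blow up of $\mathcal J^{(m_0)}$, and define $P$ by $\mathcal J^{(m_0)}\OO_{U'}=\OO(-m_0P)$. Then $-P$ is relatively ample and $\nu_{ij}(P)=1$. If $\varphi\in J^{(m)}_{n,D}$, then $\varphi^{m_0}\in(\mathcal J^{(m_0)})^m$. So $u(\varphi)\geq m\,u(P)$ for all $u$ centered on $U$. This contradicts Proposition \ref{key}. \\

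For (ii), suppose that $\pi$ is such a morphism, with exceptional divisor $E_0$. Since $\Sym^dX$ is $\QQ$-factorial, the negativity lemma shows that $-E_0$ is $\QQ$-Cartier and $\pi$-ample. So the algebra
$$\bigoplus_{m\geq 0}\pi_*\OO(-mE_0)=\bigoplus_{m\geq0}(\mathcal J^{(2m)})^{S_d}$$
is finitely generated. The algebra in (i) lies in its integral closure in a finite extension of its fraction field. It is therefore finitely generated too, which is a contradiction.
\end{proof}

\section{Models for $\Mrd$ beyond the Chow Variety}
We now prove Theorem \ref{main}. Put $e=D+1$, so that $d\geq De$. We use affine coordinates $(x,y,\ldots)$ on $\A^r\subset\PP^r$. For $c\in\A^D$, let $C_c$ be the parameterized rational curve of degree $e$ given by
$$x\mapsto(x,F_c(x),0,\ldots,0),\qquad F_c(x)=x^e+c_Dx^D+\cdots+c_1x.$$
All these curves pass through the origin. Fix $d-De$ general lines through the origin, and let the hyperplane $\Pi$ defining $T$ be general. Attach $C_{p_1},\ldots,C_{p_D}$ and the lines to fixed points of a rational curve contracted to the origin. This defines a morphism
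$$\iota:(\A^D)^D\rightarrow\M .$$

Choose an \'etale neighborhood $(U,o)$ of the origin in $(\A^D)^D$, with irreducible diagonals, over which the preimage of $\Pi$ consists of $d$ disjoint sections. The $De$ sections on the curves $C_{p_i}$ fall into $e$ \emph{clusters}, one for each point of $C_0\cap\Pi$. Each cluster has one point on each $C_{p_i}$. At $o$, two sections have the same $x$-coordinate only if they lie in the same cluster, and no section has $x$-coordinate zero. \\

Let $\Lambda_1$ and $\Lambda_2$ be the intersections of the hyperplane at infinity with $\{y=0\}$ and with $\Pi$. Let $H_1$ and $H_2$ be the corresponding divisors of class $H$, and let $\M^\circ$ be the complement of their union. It contains the image of $\iota$. The following lemma gives functions on $\M^\circ$ that restrict to the polynomials we need.

\begin{lemma}
\label{functions}
There is a constant $a_0$ with the following property. Let $\varphi\in J^{(m)}_{D,D}$ be nonzero of degree at most $\kappa m$, and let $u$ be a divisorial valuation centered at $o$. Then there are an integer $j>0$ and a nonzero function $\chi\in\OO(\M^\circ)$ such that
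$$\mbox{\rm div}(\chi)+\frac{jm}2\Big(\frac{a_0}2(H_1+H_2)-T\Big)\geq0\qquad\mbox{and}\qquad u(\iota^*\chi)\leq je\,u(\varphi).$$
\end{lemma}

\begin{proof}
Work over an affine \'etale chart of the moduli stack over $\M^\circ$. The universal curve avoids $\Lambda_1$. So it is covered by the preimage of $\A^r$ and the preimage of the complement of the hyperplane $\{y=0\}$. It has $H^1(\OO)=0$. For $2\leq i\leq e$ we can therefore write
$$\frac{x^{e+i}}y=g_i-g_i'$$
with $g_i$ regular on the first open set and $g_i'$ regular on the second. The function $g_i$ is unique up to adding a function on the base. Put $g_1=x$.

No component of positive degree maps into $\Pi$, since the curve avoids $\Lambda_2$. So outside a subset of codimension at least two, the preimage of $\Pi$ is finite and flat of degree $d$, and it lies over $\A^r$. The map $(g_1,\ldots,g_e)$ sends it to a cycle of $d$ points in $\A^e$, well defined up to translation. Translate this cycle so that its center of mass is zero. Then every $S_d$-invariant polynomial $\psi$ on $(\A^e)^d$ defines, by normality, a regular function $\widehat\psi$ on $\M^\circ$.

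The invariant ring is finitely generated. Hence there is a constant $\kappa_1$ such that the poles of $\widehat\psi$ are bounded by $\kappa_1(\deg\psi)(H_1+H_2)$. Near a general point of $T$, the $d$ points can be ordered on a double cover branched along $T$, and two of them agree on the ramification divisor. So $\widehat\psi$ vanishes to order at least $m'/2$ along $T$ if $\psi\in J^{(m')}_{e,d}$. \\

Now consider the family $\iota$. Normalize the $g_i$ to vanish on the contracted component. On $C_c$, the function $g_i$ is then the polynomial part of $x^{e+i}/F_c(x)$ with its constant term removed. If $x^e/F_c(x)=1+s_1x^{-1}+s_2x^{-2}+\cdots$, this says that
$$g_i=x^i+s_1x^{i-1}+\cdots+s_{i-1}x.$$
Thus $s_i=g_{i+1}/g_1-g_i$ for $1\leq i\leq D$. By inverting the series, we see that $c$ is a polynomial function of $s_1,\ldots,s_D$. So there is a morphism
$$R:\{g_1\neq0\}\subset\A^e\rightarrow\A^D$$
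that recovers $c$ from the image of any point of $C_c$ with $x\neq0,\infty$.

Label the $d$ factors of $(\A^e)^d$ by the sections over $U$. Define a polynomial $\varphi_1$ on $(\A^e)^d$ as the product of the following factors: \\
\ (1) for each cluster, $\varphi$ evaluated at the images under $R$ of its $D$ points; \\
\ (2) the least power of the product of the first coordinates that clears the denominators; \\
\ (3) for each pair of points not in a common cluster, the $m$-th power of the difference of their first coordinates. \\
Then $\varphi_1\in J^{(m)}_{e,d}$ and $\deg\varphi_1\leq\kappa_2m$, where $\kappa_2$ does not depend on $\varphi$ or $m$. On the $d$ points given by the normalized $g_i$, its value is $\varphi^e$ times a unit at $o$.

These points differ from the centered ones by a translation $\tau$ that is regular on $U$. Expand the translate of $\varphi_1$ in powers of $\tau$. The coefficients again lie in $J^{(m)}_{e,d}$ and have degree at most $\kappa_2m$. For one of them, say $\varphi_2$, the value of $u$ on $\varphi_2$ evaluated at the centered points is at most $e\,u(\varphi)$.

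Let $\psi_j$ be the $j$-th elementary symmetric function of the $d!$ images of $\varphi_2$ under $S_d$. It is invariant, lies in $J^{(jm)}_{e,d}$, and has degree at most $\kappa_2jm$. The polynomial $\varphi_2$ satisfies a monic equation with coefficients $\pm\psi_j$. So $u(\iota^*\widehat\psi_j)\leq je\,u(\varphi)$ for some $j>0$. Take $\chi=\widehat\psi_j$ and $a_0=4\kappa_1\kappa_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), enlarge $a_0$ to an integer such that $f(T)\subset\mathcal C$ is cut out by sections of $a_0H$. Let $a\geq a_0$, and suppose that $(\pi:\M'\rightarrow\M,\ \Theta)$ is a rational Zariski decomposition of $aH-T$. Put
$$P=\pi^*T+\Theta.$$
Then $-P$ is nef over $\mathcal C$. For any point outside $f(T)$, some effective $\QQ$-divisor equivalent to $aH-T$ misses the fiber of $f$ over it. So $P$ is supported over $f(T)$.

A general member of the family $\iota$ has no automorphisms, so it is a smooth point of $\M$. A smooth rational point of a variety over a field is the center of a valuation with the same residue field. It therefore lifts to any proper birational model. Applying this over the function field of $U$, we get a smooth variety $U'$, projective and birational over $U$, and a morphism $\iota':U'\rightarrow\M'$ lifting $\iota$. The cycle of a general member meets $\Pi$ in $d$ distinct points, so it does not lie in $f(T)$. Hence
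$$P_0=\frac1{2e}\,\iota'^*P$$
is an effective $\QQ$-divisor on $U'$, and $-P_0$ is nef over $U$. We will show that $P_0$ contradicts Proposition \ref{key}. \\

First let $\varphi$, $u$, $j$ and $\chi$ be as in Lemma \ref{functions}. The divisor
$$\frac2{jm}\,\mbox{div}(\chi)+\frac a2(H_1+H_2)-T$$
is effective and $\QQ$-linearly equivalent to $aH-T$, so its pull back is $\geq\Theta$. Thus $\mbox{div}(\pi^*\chi)\geq\frac{jm}2P$ over $\M^\circ$. It follows that
$$je\,u(\varphi)\geq u(\iota^*\chi)\geq jme\,u(P_0).$$
So $u(\varphi)\geq m\,u(P_0)$, and the conclusion of Proposition \ref{key} fails for $P_0$. It remains to verify the hypothesis $\nu_{ij}(P_0)\geq1$. \\

We need the following observation. Let $\gamma$ be a morphism from a smooth pointed curve to $\mathcal C$ whose general point is not in $f(T)$. Then the order of $P$ at the marked point is the same for all lifts of $\gamma$ to $\M'$.

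Indeed, the fibers of $\M'\rightarrow\mathcal C$ are connected. So after a finite base change, two lifts are joined by a chain of smooth surfaces that map to $\M'$ and are fibered over the curve with connected projective fibers. Consecutive surfaces have sections inducing the same lift. On each surface the pull back of $P$ is supported in fibers and has degree $\leq0$ on every component of a fiber. Its degree on a whole fiber is zero, so all these degrees vanish. By Zariski's lemma \cite[III.8.2]{BHPV}, it is a multiple of the whole fiber near the marked point. So it has the same order on all sections. \\

Take a general point of the diagonal in $U$ where $p_i=p_j=c$, and a general vector $\xi\in\A^D$. Let $\gamma$ be the arc
$$p_i=c+z\xi,\qquad p_j=c-z\xi,$$
with the other points fixed. The order of $\iota'^*P$ along its lift to $U'$ is $\nu_{ij}(\iota'^*P)$. We estimate this order using another lift.

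For $(\alpha_1,\alpha_2)\in\A^2$, consider the conic $w^2=\alpha_1x^2+\alpha_2x$ with the map
$$(x,w)\mapsto\big(x,\ F_c(x)+w(\xi_1+\xi_2x+\cdots+\xi_Dx^{D-1}),\ 0,\ldots,0\big).$$
Since $D<e$, this extends to a morphism on the flat family of projective conics, of degree $2e$ on each fiber. Replace $C_{p_i}$ and $C_{p_j}$ by this conic, attached at $x=w=0$. For $\alpha_2\neq0$ we get a stable map. For $\alpha_2=0$ and $\alpha_1\neq0$ we get one by inserting a contracted component at the node. The image cycles vary in a family over all of $\A^2$. Since $\mathcal C$ is finite over the Chow variety, we obtain a morphism $\A^2\rightarrow\mathcal C$.

Along the arc $(\alpha_1,\alpha_2)=(z^2,0)$, the conic splits into $C_{c+z\xi}$ and $C_{c-z\xi}$. The stable map then differs from $\iota(\gamma(z))$ only in its contracted part, whose moduli space is connected. So the two arcs have the same image in $\mathcal C$.

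Near the origin of $\A^2$, the hyperplane $\Pi$ cuts out on the conics a finite flat scheme of degree $2e$. Let $T_0$ be its discriminant divisor. It does not contain the line $\alpha_2=0$, and away from this line it is the pull back of $T$. The conic over the origin is a double line, so the fiber of the finite scheme there consists of $e$ points of length two. The trace form has corank $e$ at the origin, and hence
$$\mbox{mult}_0\,T_0\geq e.$$

A general member of this family also has no automorphisms. As before, there is a smooth surface, projective and birational over a neighborhood of the origin in $\A^2$, that maps to $\M'$. On this surface the pull back of $-P$ is nef over $\A^2$. The push forward to $\A^2$ of the pull back of $P$ is $\geq T_0$, because $P\geq\pi^*T$. By the negativity lemma, the pull back of $P$ is at least the pull back of $T_0$. So its order along the arc $(z^2,0)$ is at least $2e$. By the observation above, $\nu_{ij}(\iota'^*P)\geq2e$. This proves (i). \\

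For (ii), note that $aH-T$ is big for large $a$. If its section ring were finitely generated, a resolution of the base ideal of a sufficiently divisible multiple would give a rational Zariski decomposition. Suppose next that $aH-T$ becomes a nef $\QQ$-Cartier divisor on a normal projective variety isomorphic to $\M$ in codimension one. On a common resolution, let $\Theta$ be the pull back of $aH-T$ minus the pull back of this nef divisor. It is effective by the negativity lemma. The two divisors have the same sections, so we again get a rational Zariski decomposition. \\

For (iii), the flip would be isomorphic to $\M$ in codimension one, and $-T$ would be ample on it relative to $\mathcal C$. Then $aH-T$ would be ample on it for $a\gg0$, contrary to (ii).
\end{proof}

\begin{remark}
We have made no attempt to optimize the constant. It equals $D=36\cdot3^{s-1}s!+1$, with $s$ as in Lemma \ref{vanishing}. So Theorem \ref{main} covers every $r\geq2$ but only very large degrees, and Theorem \ref{points} covers only very large dimensions.
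\end{remark}

\begin{remark}
The rationality of $\Theta$ is used in Step 1 of Proposition \ref{key}. Our argument does not exclude a Zariski decomposition with real coefficients.
\end{remark}

\section{The Hilbert Scheme in Large Degree}
Let $r\geq4$, let $\mathcal H$ be the normalization of the component of the Hilbert scheme containing the smooth rational curves of degree $d$ in $\PP^r$, and let $g:\mathcal H\rightarrow\mathcal C$ be the cycle morphism. Stable maps that are not embeddings occur in codimension at least two. So by (\ref{GRR}), the Pl\"ucker classes on $\mathcal H$ correspond to positive multiples of the classes $(k+1)H-T$ on $\M$. For twisted cubics, $g$ is the flip of $f$. In large degree it cannot be turned into the flip by discarding divisors.

\begin{corollary}
Let $r\geq4$ and $d\geq D(D+1)$. Then $g$ contracts a divisor. There is no birational contraction $\mathcal H\dashrightarrow\mathcal H'$ over $\mathcal C$, with $\mathcal H'$ normal and projective, that contracts all the $g$-exceptional divisors and takes a Pl\"ucker class to a $\QQ$-Cartier class ample over $\mathcal C$.
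\end{corollary}

\begin{proof}
Such an $\mathcal H'$ would be small over $\mathcal C$, with $-T$ relatively ample. So it would be the flip of $f$. The first assertion is the case $\mathcal H'=\mathcal H$.
\end{proof}

The same proof applies to any other compactification over $\mathcal C$ that is polarized by one of the classes (\ref{GRR}), whatever objects it parameterizes. Theorem \ref{main} also locates a failure of finite generation in a plane of divisor classes spanned by two base point free divisors.

\begin{corollary}
For $r\geq2$ and $d\geq D(D+1)$, the ring
$$\bigoplus_{a,m\geq0}H^0\big(\Mrd,\ aH-mT\big)$$
is not finitely generated.
\end{corollary}

\begin{proof}
Otherwise the section ring of each $aH-T$ would be finitely generated.
\end{proof}

By \cite{HK}, this rules out a positive answer in large degree to the question of Chen and Coskun \cite[Question 3.21]{CC}, whether $\overline{\mathcal M}_{0,0}(\PP^d,d)$ is a Mori dream space. \\

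{\bf Question:} What is the least degree in which the flip of $f$ fails to exist? Does Theorem \ref{points} already hold for threefolds, when the number of points is large?

\end{document}
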